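\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bfL}{\mathbf L}
\newcommand{\dR}{\mathbf R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
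\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Mbar}{\overline M}
\newcommand{\olog}{\omega_{\log}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\tr}{tr}

\title{Quasimaps to critical loci and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and Zhao constructed a square root virtual pullback for quasimaps to the
critical locus of a potential on a GIT quotient, and showed that it satisfies a
gluing formula. The construction rests on the isotropy of a symmetric
obstruction theory, which they obtain from shifted symplectic geometry.

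We prove the isotropy by squaring one \v Cech cocycle, using the trapezoid rule
and the residue theorem. The same cocycle gives the gluing formula. The proofs
use no derived stacks, no Darboux theorem and no global ambient space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The natural obstruction theory for maps from a curve to a critical locus has
three terms, and becomes self-dual after a twist by the log-canonical bundle.
Cao and Zhao \cite{CZ} used this to count quasimaps to quivers with potentials
by the methods of Oh--Thomas \cite{OT} and Park \cite{Park}. These methods apply
once the intrinsic normal cone is known to be \emph{isotropic}.

Isotropy is the difficult step. In \cite[\S 3, \S 4.2]{CZ} it is reached by
building a $(-2)$-shifted symplectic form on a twisted derived mapping stack,
extending the construction to marked curves, showing that the form vanishes in
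periodic cyclic homology, and applying the relative version \cite{Park2} of the
Darboux theorem of \cite{BBJ,BG}. The purpose of this paper is to replace these
four steps by one short computation, Proposition~\ref{prop:key}.

\subsection{Moduli of quasimaps}\label{sec:intro-qm}
We adopt the setting of \cite{CZ}. A reductive group $G$ and a torus $F$ have
commuting linear actions on a complex vector space $W$. The potential
$\phi\colon W\to\C$ is a $G$-invariant polynomial of weight $\chi$ for $F$, and
$F_0:=\ker\chi$. A character $\theta$ of $G$ is chosen for which $G$ acts freely
on $W^{ss}=W^s$, and $X:=W^s/G$. The $R$-charge is a homomorphism
$R\colon\C^*\to F$ such that $\chi\circ R$ is an isomorphism.

Let $\fB=\fB_{g,n}$ be the stack of prestable curves $(C,p_1,\dots,p_n)$ of
genus $g$, with a principal $(G\times\C^*)$-bundle $P$ and an isomorphism
$\varkappa$ from the line bundle associated with $\chi\circ R$ to $\olog$.
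A \emph{quasimap to $\Crit(\phi)$} is a point of $\fB$ with a section $u$ of
$\cW:=P\times_{G\times\C^*}W$ such that $d\phi(u)=0$. It is \emph{stable} if $u$
takes unstable values at only finitely many points, none of them a node or a
marking, and if $\olog\otimes L_\theta^{\epsilon}$ is ample for all rational
$\epsilon>0$. Here $L_\theta$ is the line bundle associated with $\theta$.
Stable quasimaps for which $P_G:=P/\C^*$ has degree $\beta$ form a separated
Deligne--Mumford stack $QM=QM_{g,n}(\beta)$ of finite type \cite[\S 5]{FJR}.

\subsection{Virtual structures}
For $Z\subseteq X^n$ put $\fB(Z):=\fB\times_{[\pt/G]^n}Z$. Evaluation at the
markings gives
\[
f\colon QM\to\fB(X^n).
\]
Let $Z_n\subseteq X^n$ be the zero scheme of
$\boxplus^n\phi:=\phi(x_1)+\dots+\phi(x_n)$. The following is the main theorem
of Cao and Zhao \cite[Thm.~1.1]{CZ}.

\begin{theorem}[Theorem~\ref{thm:main}, Corollary~\ref{cor:qm}]\label{thm:A}
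The morphism $f$ carries a canonical $F_0$-equivariant symmetric obstruction
theory, whose base change to $\fB(Z_n)$ is isotropic. Hence it has a square root
virtual pullback
\[
\sqrt{f^!}\colon A^{F_0}_*(\fB(Z_n))\to A^{F_0}_*(QM).
\]
\end{theorem}

Here is the idea. Points of the normal cone come from sections which are critical
modulo a parameter $t$. Lift such a section to sections $u_i$ on an affine cover
of the curve, and write
\[
u_j-u_i=t\,v_{ij},\qquad d\phi(u_i)=t\,\lambda_i .
\]
The obstruction class is $(v_{ij},\lambda_i)$, and its square is the trace of the
cocycle $\langle\lambda_i+\lambda_j,v_{ij}\rangle$. The trapezoid rule says that
\[
\phi(u_j)-\phi(u_i)\equiv\tfrac12\,t^2\,\langle\lambda_i+\lambda_j,v_{ij}\rangle
\pmod{t^3}.
\]
By the residue theorem the left side has trace $\boxplus^n\phi$, which is zero
on $Z_n$.

\subsection{Quasimap invariants and gluing formula}
Suppose that $2g-2+n>0$ and, as in \cite[\S 5]{CZ}, that the stacks of stable
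quasimaps have proper $F_0$-fixed loci. Then integration over them is defined by
localization. With the flat map $\nu\colon\fB(Z_n)\to\Mbar_{g,n}\times Z_n$, set
\[
\Phi_{g,n,\beta}(\alpha\boxtimes\gamma):=
\int_{QM}\sqrt{f^!}\,\nu^*(\alpha\boxtimes\gamma)\in A_*^{F_0}(\pt)_{loc}.
\]
For $g=g_1+g_2$ and $n=n_1+n_2$, consider the gluing map
\[
\iota\colon\Mbar_{12}:=\Mbar_{g_1,n_1+1}\times\Mbar_{g_2,n_2+1}\to\Mbar_{g,n}.
\]
The same definition for disjoint unions of two curves gives a map
$\Phi_{g_1,n_1+1,\beta_1}\otimes\Phi_{g_2,n_2+1,\beta_2}$ on
$A_*(\Mbar_{12})\otimes A_*^{F_0}(Z_{n+2})$. The involution $\sigma:=R(-1)$
changes the sign of $\phi$, so its graph $\bar\Delta\subseteq X^2$ has a class
$\eta\in A_*^{F_0}(Z_2)$.

\begin{theorem}[\S\ref{sec:gluing}]\label{thm:B}
For all $\alpha\in A_*(\Mbar_{12})$ and $\gamma\in A^{F_0}_*(Z_n)$,
\[
\Phi_{g,n,\beta}(\iota_*\alpha\boxtimes\gamma)=\sum_{\beta_1+\beta_2=\beta}
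\big(\Phi_{g_1,n_1+1,\beta_1}\otimes\Phi_{g_2,n_2+1,\beta_2}\big)
(\alpha\boxtimes\gamma\boxtimes\eta).
\]
\end{theorem}

This is \cite[Thm.~1.2]{CZ}, where $\gamma$ is assumed to come from
$Z_{n_1}\times Z_{n_2}$. The proof there compares several derived enhancements
in order to apply Park's functoriality theorem. We show directly that the two
sides are computed by the same cone in the same orthogonal bundle.

\subsection{Connections to other works}
The idea of obtaining an isotropic section from the residue theorem is due to
Polishchuk and Vaintrob \cite{PV1,PV2}. It was extended to gauged linear sigma
models in \cite{CFGKS,FK}, and a related residue argument gives the cosection of
Chang and Li \cite{CL}. The papers \cite{PV1,PV2,CFGKS,FK} resolve $\dR\pi_*\cW$,
lift the potential to the resolution, and work on the resulting ambient space.
To deduce Theorem~\ref{thm:A} from such a model, one would still have to match it
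with the canonical obstruction theory and with Serre duality. Computing with the
obstruction class itself avoids both the model and the comparison.

That the potential divided by $t^2$ should specialize to the quadratic function
on the normal cone is known from Park's locked forms \cite{Park2}. It underlies
the $K$-theoretic pullbacks of Cao, Toda and Zhao \cite{CTZ} and of Choa and Oh
\cite{CO}. Further gluing formulae appear in \cite{CTZ} and, using Lagrangian
classes announced by Khan, Kinjo, Park and Safronov, in \cite[App.~A]{Liu}.
All these works start from a shifted symplectic or Lagrangian structure, and they
apply more widely than our method. We construct no such structure.

The obstruction theory of a space of sections is standard \cite{BF,Webb}, and
testing the normal cone on obstruction classes goes back to \cite[\S 4]{BF}.
Lemma~\ref{lem:common} is modelled on the comparison of resolutions in
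\cite[\S 4]{OT}. From \cite{OT,Park} we use the definition of $\sqrt{f^!}$ and
the formal properties listed in \S\ref{sec:recall}. No result of \cite{CZ} enters
the proofs.

\subsection*{Conventions}
Stacks are algebraic and locally of finite type over $\C$. Chow groups have
rational coefficients. The base of a virtual pullback is tacitly replaced by a
finite type open substack containing the image. We write
$\bfL:=\tau^{\geqslant-1}\mathbb L$ for the truncated cotangent complex, and often
omit pullbacks from the notation.

\section{Moduli stacks of critical sections}

In this section we view $f$ as a space of sections, and describe its obstruction
theory and its normal cone by \v Cech cocycles. Neither the groups nor the
stability condition play a role.

\subsection{Set-up}

\begin{setting}\label{setting}
Over a stack $B$ we are given:
\begin{enumerate}
\item a family $\pi\colon C\to B$ of prestable curves, possibly disconnected,
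with markings $\Sigma=p_1+\dots+p_n$, dualizing sheaf $\omega$, and
$\olog=\omega(\Sigma)$;
\item a vector bundle $\cW$ on $C$, and a morphism $\phi\colon\cW\to\olog$ of
total spaces over $C$;
\item a section $b$ of $\cW|_\Sigma$.
\end{enumerate}
Put $w:=\sum_i\Res_{p_i}\phi(b)\in H^0(B,\cO_B)$. Let $f\colon M\to B$
parametrize the sections $u$ of $\cW$ with
\[
u|_\Sigma=b,\qquad d\phi(u)=0\ \text{ in }\ \cW^\vee\otimes\olog,
\]
where $d$ is the derivative along the fibres of $\cW$.
\end{setting}

Sections of $\cW$ form an abelian cone over $B$, and both conditions are closed.
So $f$ is affine of finite type. In local arguments we pass to a smooth affine
chart of $B$ over which $C$ is projective.

\begin{example}\label{ex:qm}
Take $B=\fB(X^n)$ and $\cW$ as in \S\ref{sec:intro-qm}. The potential and
$\varkappa$ give $\phi\colon\cW\to\olog$. The residue at $p_i$ trivializes
$p_i^*\olog$, hence also $p_i^*(P/G)$, so that $p_i^*\cW=p_i^*P_G\times_GW$.
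A point of $B$ is therefore a point of $\fB$ with a stable vector
$b_i\in p_i^*\cW$ for each $i$. We are in Setting~\ref{setting} with
$w=\boxplus^n\phi$, and $QM$ is open in $M$.
\end{example}

\subsection{The obstruction theory}
Define
\[
V:=\cW(-\Sigma),\qquad V^\dagger:=V^\vee\otimes\omega=\cW^\vee\otimes\olog,
\]
with the pairing $\langle-,-\rangle\colon V^\dagger\otimes V\to\omega$. The local
sections of $\cW$ that restrict to $b$ form a $V$-torsor. Let $\cW_b\to C$ be the
corresponding affine bundle. Then $d\phi$ is a section of $V^\dagger$ on $\cW_b$.
Denote its zero scheme by $Y$, and the ideal of $Y$ by $\cI$. Thus $M$ is the
space of sections of $Y\to C$.

The fibrewise derivative of $d\phi$ is the Hessian $h\colon V\to V^\dagger$. It
satisfies $\langle hv,v'\rangle=\langle hv',v\rangle$. Evaluate it along the
universal section $u\colon C_M\to Y$, and put
\[
\bbK:=[V\xrightarrow{\,h\,}V^\dagger]\ \text{ in degrees }0,1,\qquad
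\bbT:=\dR\pi_*\bbK,\qquad\bbE:=\bbT^\vee .
\]
The complex $\bbT$ is perfect of tor-amplitude $[0,2]$. Since
$\bfL_{Y/C}=[\cI/\cI^2\to V^\vee]$ and $\pi$ is flat, there are maps
\begin{equation}\label{eq:kappa}
\bbK^\vee\xrightarrow{(d\phi,\,\id)}u^*\bfL_{Y/C}\longrightarrow
\bfL_{C_M/C}=\pi^*\bfL_f .
\end{equation}
The projection formula gives $\Hom(\bbK^\vee,\pi^*(-))=\Hom(\bbE,-)$. So
\eqref{eq:kappa} defines
\[
\psi\colon\bbE\to\bfL_f .
\]
The construction involves no choices, and is compatible with any base change
of $B$.

Let $T\subseteq\overline T$ be a square-zero extension of affine $B$-schemes with
ideal $J$. Let $m\colon T\to M$ be a $B$-morphism, given by a section $u$ over
$C_T$. Composing the natural map $e(m)\colon m^*\bfL_f\to\bfL_{T/\overline T}=J[1]$
with $\psi$, we get a class
\[
\ob(m)\in\Ext^1(m^*\bbE,J)=\bbH^1(C_T,\bbK\otimes\pi^*J).
\]
On an affine cover $\{U_i\}$ of $C_{\overline T}$, a class in this group is given
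by a $1$-cocycle $v_{ij}$ of $V\otimes\pi^*J$ and a $0$-cochain $\lambda_i$ of
$V^\dagger\otimes\pi^*J$ with $\lambda_j-\lambda_i=hv_{ij}$. The overall sign of
this identification will not matter.

\begin{lemma}\label{lem:cocycle}
Choose sections $u_i$ of the affine bundle $\cW_b$ over $U_i$ which extend $u$.
Then $\ob(m)$ is represented by $(u_j-u_i,\ d\phi(u_i))$.
\end{lemma}

\begin{proof}
By functoriality of cotangent complexes, $\ob(m)$ is the composite
\[
\bbK^\vee\to u^*\bfL_{Y/C}\to\bfL_{C_T/C_{\overline T}}\cong\pi^*J[1].
\]
Compute the third term from the closed embedding
$u\colon C_T\to(\cW_b)_{\overline T}$, with ideal $\cN$. It becomes
$[\cN/\cN^2\to V^\vee]$, and the map to it from $\bbK^\vee$ is the chain map
$(d\phi,\id)$. The exact sequence
\[
0\to\pi^*J\to\cN/\cN^2\to V^\vee\to0
\]
is split over $U_i$ by $u_i^*\colon\cN/\cN^2\to\pi^*J$, and two splittings differ
by $u_j-u_i\in\Hom(V^\vee,\pi^*J)$. Hence the cocycle $(u_j-u_i,u_i^*)$ represents
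the isomorphism $[\cN/\cN^2\to V^\vee]\cong\pi^*J[1]$. Compose it with
$(d\phi,\id)$.
\end{proof}

\begin{prop}\label{prop:obs}
The map $\psi$ is an obstruction theory: $h^0(\psi)$ is bijective and
$h^{-1}(\psi)$ is surjective.
\end{prop}

\begin{proof}
By the criterion of \cite[Thm.~4.5, \S 7]{BF}, we need two facts: that $\ob(m)=0$
exactly when $m$ extends to $\overline T$, and that $\psi$ identifies
$\Hom(m^*\Omega_f,J)$ with $\bbH^0(C_T,\bbK\otimes\pi^*J)$.

The cocycle of Lemma~\ref{lem:cocycle} equals a coboundary $(v_j-v_i,hv_i)$
exactly when the $u_i-v_i$ glue to a section of $Y$. This is the first fact.
Over the trivial extension of $T$ by $J$, the two groups classify the deformations
of $m$ and of $u$ respectively, and $\psi$ sends a deformation of $m$ to that of
its section. This is a bijection by the definition of $M$.
\end{proof}

\subsection{The normal cone}
Write $\fC(\bbT):=h^1/h^0(\bbT)$. Its points over an affine $M$-scheme $T$ are, up
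to isomorphism, the elements of $H^1(\bbT|_T)$. By Proposition~\ref{prop:obs},
$\psi$ embeds the intrinsic normal cone $\fC_f$ as a closed substack of
$\fC(\bbT)$.

\begin{definition}
A \emph{probe} of $f$ consists of an affine $B$-scheme $S$, a non-zero-divisor
$t\in\cO(S)$, and a $B$-morphism $m\colon S_0\to M$, where $S_0:=\{t=0\}$.
Its \emph{class} $\xi\in H^1(\bbT|_{S_0})$ is $\ob(m)$ for the extension
$S_0\subseteq\{t^2=0\}$, whose ideal is identified with $\cO_{S_0}$ by $t$.
\end{definition}

Explicitly, extend the section $u$ over $C_{S_0}$ to sections $u_i$ of $\cW_b$ on
an affine cover of $C_S$. By flatness $t$ is a non-zero-divisor on $C_S$. So there
are unique sections $v_{ij}$ of $V$ and $\lambda_i$ of $V^\dagger$ with
\begin{equation}\label{eq:probe}
u_j-u_i=t\,v_{ij},\qquad d\phi(u_i)=t\,\lambda_i .
\end{equation}
By Lemma~\ref{lem:cocycle}, $\xi$ is represented by $(v_{ij},\lambda_i)$
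modulo $t$.

\begin{lemma}\label{lem:probe}
The class $\xi\colon S_0\to\fC(\bbT)$ of any probe factors through $\fC_f$, and
$\fC_f$ has a smooth cover by classes of probes.
\end{lemma}

\begin{proof}
We may assume that $B$ is affine. Embed $M$ in $U=\mathbb A^k_B$ with ideal $I$,
so that $\fC_f=[C_{M/U}/T_{U/B}]$. Given a probe, lift the coordinates to extend
$m$ to $\tilde m\colon S\to U$. Then $e(m)$ is represented by
\[
I/I^2\to\cO(S_0),\qquad s\mapsto\tilde m^*s/t .
\]
As $t$ is a non-zero-divisor, $\tilde m^*$ extends to the Rees algebra
$\cO(U)[t,I/t]\subseteq\cO(U)[t^{\pm1}]$, whose quotient by $t$ is
$\bigoplus_l I^l/I^{l+1}=\cO(C_{M/U})$. So $e(m)$ is a point of $C_{M/U}$.
For the probe $S=\Spec\cO(U)[t,I/t]$, this point is the identity of $C_{M/U}$.
\end{proof}

\section{Virtual pullbacks}

After recalling the definition of the square root virtual pullback, we put a
symmetric form on $\bbE$ and evaluate it on the class of a probe. This proves
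Theorem~\ref{thm:A}.

\subsection{Recollection of symmetric obstruction theories}\label{sec:recall}
A \emph{symmetric complex} on a stack $M$ is the dual $\bbE$ of a perfect complex
$\bbT$ of tor-amplitude $[0,2]$, with two pieces of data. One is a non-degenerate
form $\Theta\colon\bbT\otimes\bbT\to\cO[-2]$ which is symmetric on $\bbT[1]$, that
is, graded skew on $\bbT$. The other is an \emph{orientation}, a trivialization of
$\det\bbT$ whose square is the one given by $\Theta$. We use the following from
\cite[\S\S 2--4]{OT} and \cite[\S 1, App.~A]{Park}.

\begin{enumerate}
\item[(a)] Over a quasi-projective scheme, $\bbT$ has a \emph{symmetric
resolution} $[A\xrightarrow{\delta}E\xrightarrow{\delta^\vee}A^\vee]$. Here $A$ is
a vector bundle, and $E$ is a special orthogonal bundle inducing $\Theta$ and the
orientation. The quadratic form of $E$ descends to a function $\fq$ on
$\fC(\bbT)=[\ker\delta^\vee/A]$. This function exists over any stack, and
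$\fq(\xi)=\Theta(\xi,\xi)$. Its zero locus is denoted by $\fQ(\bbT)$.

\item[(b)] In a symmetric resolution, $\fQ(\bbT)=[Q/A]$ for an isotropic cone
$Q\subseteq E$. The map $\sqrt{0^!_\bbT}\colon A_*(\fQ(\bbT))\to A_*(M)$ is
pullback to $Q$ followed by the bivariant class $\sqrt e(E,\tau)$, the square root
Euler class localized by the tautological section. It is independent of the
resolution, and commutes with projective pushforward and smooth pullback. For a
separated Deligne--Mumford stack it is defined by descent along a projective
surjection from a quasi-projective scheme, pushforward along which is surjective.
The equivariant version is defined by Totaro's approximations.

\item[(c)] An obstruction theory $\bbE\to\bfL_f$ for $f\colon M\to B$ is
\emph{symmetric} if $\bbE$ is a symmetric complex, and \emph{isotropic} if
moreover $\fq|_{\fC_f}=0$. Then, for $M$ as in (b), $\sqrt{f^!}$ is the composite
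\[
A_*(B)\xrightarrow{\ \mathrm{sp}\ }A_*(\fC_f)\longrightarrow A_*(\fQ(\bbT))
\xrightarrow{\sqrt{0^!_\bbT}}A_*(M),
\]
where $\mathrm{sp}$ is specialization to the normal cone. It commutes with
projective pushforward and smooth pullback in $B$.

\item[(d)] Orientations are sections of a $\mu_2$-torsor, so they can be compared
at closed points. At such a point, and in even rank, an orientation amounts to
giving a sign to each maximal isotropic subspace of $H^1(\bbT)$, in such a way
that $\Lambda$ and $\Lambda'$ have equal signs exactly when
$\dim\Lambda/(\Lambda\cap\Lambda')$ is even. In a symmetric resolution
$H^1(\bbT)=K^\perp/K$ with $K=\delta(A)$, and $\Lambda$ has the same sign as its
preimage in $E$.
\end{enumerate}
The details in (b) and (d) are needed only for the gluing formula.

\subsection{The symmetric form}
Return to Setting~\ref{setting}. Since $h$ is symmetric, the rule
\[
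v\otimes\lambda\mapsto\langle\lambda,v\rangle,\qquad
\lambda\otimes v\mapsto-\langle\lambda,v\rangle
\]
defines a chain map $\bbK\otimes\bbK\to\omega[-1]$. It is a perfect graded skew
pairing. Together with the cup product and the trace
$\tr\colon\dR\pi_*\omega\to\cO[-1]$, it gives a graded skew form $\Theta$ on
$\bbT$, which is non-degenerate by Serre duality. If $\xi$ is represented by
$(v_{ij},\lambda_i)$, the part of $\xi\cup\xi$ in \v Cech degree one is
$v_{ij}\otimes\lambda_j-\lambda_i\otimes v_{ij}$. The other parts pair to zero, so
\begin{equation}\label{eq:square}
\fq(\xi)=\tr\big[\langle\lambda_i+\lambda_j,\,v_{ij}\rangle\big].
\end{equation}

Put $\bbV:=\dR\pi_*V$. The self-dual sequence $0\to V^\dagger[-1]\to\bbK\to V\to0$
gives a triangle $\bbV^\vee[-2]\to\bbT\to\bbV$, so $\bbT$ has even rank and
$\det\bbT=\det\bbV\otimes\det\bbV^\vee$. We give $\bbT$ the standard orientation
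of such a determinant; see \cite[(59), (63)]{OT} and compare \cite[Rmk.~4.2]{CZ}.
It is normalized as follows: if $\bbV=[V_0\to V_1]$, so that
$\bbT=[V_0\to V_1\oplus V_1^\vee\to V_0^\vee]$, then $V_1$ is positive. At a closed
point we can take $V_i=H^i(V)$. Then $V_1^\vee$ has sign $(-1)^{h^1(V)}$, which
means that
\begin{equation}\label{eq:sign}
\ker\big(H^1(\bbT)\to H^1(V)\big)\ \text{ is maximal isotropic of sign }\
(-1)^{h^1(V)} .
\end{equation}
Thus $\psi$ is a symmetric obstruction theory.

\subsection{The isotropic condition}
We use the residue theorem in the following form, which also fixes the sign of
the trace. If $\partial$ is the connecting map of
$0\to\omega\to\olog\to\olog|_\Sigma\to0$, then
\begin{equation}\label{eq:res}
\tr\circ\,\partial=\textstyle\sum_i\Res_{p_i}.
\end{equation}

\begin{prop}\label{prop:key}
For any probe, with class $\xi$, the function $w|_S$ is divisible by $t^2$, and
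\[
\fq(\xi)=2\,(w/t^2)\big|_{S_0}.
\]
\end{prop}

\begin{proof}
Take $u_i,v_{ij},\lambda_i$ as in \eqref{eq:probe}. On $U_i\cap U_j$ consider the
polynomial
\[
c(s):=\phi(u_i+s\,v_{ij})-\phi(u_i)=\sum_{k\geqslant1}c_ks^k .
\]
As $v_{ij}$ vanishes along $\Sigma$, the coefficients $c_k$ are sections of
$\omega\subseteq\olog$. By \eqref{eq:probe},
\[
c(t)=\phi(u_j)-\phi(u_i),\qquad c'(0)=t\langle\lambda_i,v_{ij}\rangle,\qquad
c'(t)=t\langle\lambda_j,v_{ij}\rangle .
\]
The trapezoid rule is the identity
\[
c(t)=\tfrac t2\big(c'(0)+c'(t)\big)+\sum_{k\geqslant3}\big(1-\tfrac k2\big)c_kt^k .
\]
It shows that there are sections $\varepsilon_{ij}$ of $\omega$ with
\[
\phi(u_j)-\phi(u_i)=t^2\varepsilon_{ij},\qquad
\varepsilon_{ij}\equiv\tfrac12\langle\lambda_i+\lambda_j,v_{ij}\rangle\pmod t .
\]
They form a cocycle, because $t$ is a non-zero-divisor.

Each $\phi(u_i)$ is a section of $\olog$ that restricts to $\phi(b)$ on $\Sigma$.
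Hence $t^2[\varepsilon_{ij}]=\partial\phi(b)$, and \eqref{eq:res} gives
$w=t^2\tr[\varepsilon_{ij}]$. The trace commutes with base change to $S_0$, so
$\tr[\varepsilon_{ij}]|_{S_0}=\frac12\fq(\xi)$ by \eqref{eq:square}.
\end{proof}

\begin{theorem}\label{thm:main}
In Setting~\ref{setting}, $\psi$ is a symmetric obstruction theory for $f$.
It is isotropic after any base change on which $w$ vanishes.
\end{theorem}

\begin{proof}
Only the isotropy remains. Since the construction is compatible with base change,
we may assume that $w=0$. By Proposition~\ref{prop:key}, $\fq$ vanishes on the
class of every probe. By Lemma~\ref{lem:probe}, it vanishes on a smooth cover of
$\fC_f$, hence on $\fC_f$.
\end{proof}

\begin{example}
Take $C=\mathbb P^1$ with $\Sigma=0+\infty$, $\cW=\cO$ and
$\phi(u)=\frac12u^2\,dz/z$, over the plane $B$ of values $(b_0,b_\infty)$. Then $M$
is the origin, $\fC_f=\C^2$, and $w=\frac12(b_0^2-b_\infty^2)$.
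Proposition~\ref{prop:key} gives $\fq=b_0^2-b_\infty^2$, so the base change cannot
be omitted.
\end{example}

\subsection{Virtual pullbacks for quasimaps}

\begin{corollary}\label{cor:qm}
Theorem~\ref{thm:A} holds, also for disconnected curves.
\end{corollary}

\begin{proof}
In Example~\ref{ex:qm}, the group $F_0$ acts trivially on $\fB$ and linearly on
$\cW$. The map $\phi$ is invariant and $b$ is equivariant. So the data descend to
$[\fB(X^n)/F_0]$, and $w$ vanishes on $[\fB(Z_n)/F_0]$. Apply
Theorem~\ref{thm:main}, restrict to the open substack $[QM/F_0]$, and use
\S\ref{sec:recall}(c).

The base change does not alter $QM$. Indeed, Euler's identity for the action of
$R(\C^*)$ puts $\phi$ in the ideal of its partial derivatives, so
$\Crit(\phi)^n\subseteq Z_n$.
\end{proof}

\begin{remark}
In \cite[\S 4.2]{CZ} the theorem is also stated without stability, for bundles
with structure group $G\times\C^*$ or $G\times F$, and over invariant closed
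subschemes of $\{\boxplus^n\phi=0\}\subseteq W^n$. These are again cases of
Theorem~\ref{thm:main}. Take for $B$ the total space of $\bigoplus_ip_i^*\cW$ over
the relevant stack of bundles. In local frames compatible with the residues, $w$
is $\boxplus^n\phi$.
\end{remark}

\begin{remark}
The obstruction theory $\psi$ is the one used in \cite{CZ}. Over $B$, their derived
mapping stack is the derived space of sections of the derived zero locus of $d\phi$
in $\cW_b$. That zero locus has cotangent complex $\bbK^\vee$ over $C$. The
cotangent complex of the space of sections is identified with $\bbE$ by applying
the projection formula to the codifferential of the universal section. On classical
truncations this codifferential induces \eqref{eq:kappa}. In both constructions the
form is Serre duality.
\end{remark}

\section{Quasimap invariants}

In this section we show that $\sqrt{f^!}$ is unchanged when a node is replaced by
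two markings, and deduce Theorem~\ref{thm:B}.

\subsection{Normalization at a node}\label{sec:node}
Work in Setting~\ref{setting} with $w=0$. Suppose that $\rho\colon C'\to C$ glues
two sections $x_1,x_2$ of a prestable curve $C'$ into a node $x$. Put
$N:=x^*\cW=x^*V$. Let $\varpi\colon B'\to B$ be the total space of $N$, with
tautological section $y$.

Mark $C'$ by $\Sigma+x_1+x_2$. Its log-canonical bundle is then $\rho^*\olog$. So
$\rho^*\cW$, $\phi$ and $b':=(b,y,y)$ give a second instance of
Setting~\ref{setting}, over $B'$, which we denote with primes. The residues on the
two branches are opposite, so $w'=0$. A section of $\rho^*\cW$ with equal values at
$x_1$ and $x_2$ is a section of $\cW$, and it is critical on $C'$ exactly when it is
critical on $C$. Hence $M'=M$ and $f=\varpi\circ f'$.

The sheaf $\rho_*V'$ consists of the sections of $V$ that vanish at $x$, and
$V'^\dagger=\rho^*V^\dagger$. Put
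\[
\bbD:=\dR\pi_*[\rho_*V'\xrightarrow{\,h\,}V^\dagger].
\]
The inclusions $\rho_*V'\subseteq V$ and $V^\dagger\subseteq\rho_*V'^\dagger$ give
exact triangles
\begin{equation}\label{eq:triangles}
\bbD\xrightarrow{\ r\ }\bbT\to N,\qquad
\bbD\xrightarrow{\ r'\ }\bbT'\to x^*V^\dagger[-1].
\end{equation}
So $r\colon\fC(\bbD)\to\fC(\bbT)$ is an $N$-torsor, and
$r'\colon\fC(\bbD)\to\fC(\bbT')$ is a closed embedding. The pairing of $V^\dagger$
with $\rho_*V'$ takes values in $\rho_*\omega'\subseteq\omega$, on which the traces
of $C$ and $C'$ agree. Therefore
\begin{equation}\label{eq:forms}
r^*\Theta=r'^*\Theta' .
\end{equation}

\begin{lemma}\label{lem:cones}
We have $\fC_{f'}=r'(r^{-1}\fC_f)$ as closed substacks of $\fC(\bbT')$.
\end{lemma}

\begin{proof}
A probe of $f'$ is a probe of $f$ together with a section $y$ of $N|_S$ extending
$u|_x$. Choose the lifts in \eqref{eq:probe} so that $u_i|_x=y$. Then the $v_{ij}$
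vanish at $x$, and $(v_{ij},\lambda_i)$ defines a class
$\tilde\xi\in H^1(\bbD|_{S_0})$. By construction, $r\tilde\xi$ and $r'\tilde\xi$
are the classes of the two probes. Lemma~\ref{lem:probe} gives
$\fC_{f'}\subseteq r'(r^{-1}\fC_f)$.

Conversely, take any probe of $f$, with class $\xi$, and choose $y$. If $y$ is
replaced by $y+tv$, we can replace $u_i$ by $u_i+tv_i$, where the $v_i$ are local
sections of $V$ extending $v$. This adds $(v_j-v_i,hv_i)$ to the cocycle, so it
translates $\tilde\xi$ by $v$ in the torsor $r$. Now replace $S$ by the total space
of $N|_S$, and let $v$ be the tautological section. We obtain a probe of $f'$ for
which $\tilde\xi$ is the base change of $\xi$ along $r$. By Lemma~\ref{lem:probe},
such maps give a smooth cover of $r^{-1}\fC_f$, and $r'$ takes them into
$\fC_{f'}$.
\end{proof}

\begin{lemma}\label{lem:common}
After pullback to an affine scheme, there are symmetric resolutions
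\[
\bbT=[A\to E\to A^\vee],\qquad\bbT'=[A'\to E\to A'^\vee]
\]
with the same oriented orthogonal bundle $E$, and with $A=A'\oplus N$. Moreover
$\bbD=[A'\to E\to A^\vee]$, and $r,r'$ are chain maps restricting to the identity
on $A'$ and on $E$.
\end{lemma}

\begin{proof}
Choose a symmetric resolution $[A'\to E\to A'^\vee]$ of $\bbT'$. On an affine
scheme, morphisms between bounded complexes of vector bundles are chain maps up to
homotopy. Taking mapping cones in \eqref{eq:triangles}, we get
\[
\bbD=[A'\to E\to A''],\qquad\bbT=[A\to E\to A''],
\]
where $A''=A'^\vee\oplus x^*V^\dagger$ and $A=A'\oplus N$. Here $r'$ is the
projection and $r$ is the inclusion.

Represent $\Theta$ by a chain map. By \eqref{eq:forms}, its restriction to
$\bbD\otimes\bbD$ is homotopic to $r'^*\Theta'$. The inclusion
$\bbD\otimes\bbD\subseteq\bbT\otimes\bbT$ is split in each degree, so the homotopy
extends. We may thus assume that the restriction equals $r'^*\Theta'$ and, after
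averaging, that $\Theta$ is graded skew. The quasi-isomorphism
$\bbT\to\bbT^\vee[-2]$ is now given in degree one by the form of $E$. It is
surjective in degree one and on $H^2$, hence also in degree two. So
$A''\to A^\vee$ is surjective, and it is an isomorphism because the ranks agree.
This makes $[A\to E\to A'']$ a symmetric resolution of $\bbT$.

It remains to compare the two orientations of $E$ at a closed point. Let
$K'\subseteq K\subseteq E$ be the images of $A'$ and $A$. By \eqref{eq:sign}, the
maximal isotropic subspaces
\[
\Lambda:=\ker\big(K^\perp\to H^1(V)\big),\qquad
\Lambda':=\ker\big(K'^\perp\to H^1(V')\big)
\]
have signs $(-1)^{h^1(V)}$ and $(-1)^{h^1(V')}$ in the respective orientations.
Restrict the second map to $j\colon K^\perp\to H^1(V')$. The first map is $j$
followed by the surjection $H^1(V')\to H^1(V)$, so $\Lambda\cap\Lambda'=\ker j$.
Since $H^1(\bbD)=K^\perp/K'$, the image of $j$ is the kernel of
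$H^1(V')\to H^1(V)\to H^1(V^\dagger)$. Therefore
\[
\Lambda/(\Lambda\cap\Lambda')\cong\ker\big(H^1(V')\to H^1(V)\big).
\]
This has dimension $h^1(V')-h^1(V)$, so the orientations agree by
\S\ref{sec:recall}(d).
\end{proof}

\begin{prop}\label{prop:node}
Let $M^\circ\subseteq M$ be an open substack which is separated, Deligne--Mumford
and of finite type. For every cycle $\zeta$ on $B$,
\[
\sqrt{f^!}\,\zeta=\sqrt{(f')^!}\,\varpi^*\zeta\quad\text{in }A_*(M^\circ).
\]
\end{prop}

\begin{proof}
Both sides commute with pushforward along closed embeddings, so we may assume that
$B$ is integral and $\zeta=[B]$. The two specializations are then $[\fC_f]$ and
$[\fC_{f'}]$, and $[\fC_{f'}]=r'_*r^*[\fC_f]$ by Lemma~\ref{lem:cones}. It suffices
to show that
\[
\sqrt{0^!_{\bbT'}}\circ r'_*\circ r^*=\sqrt{0^!_\bbT}\quad\text{on }A_*(\fQ(\bbT)).
\]
By \S\ref{sec:recall}(b), we may replace $M^\circ$ by a quasi-projective scheme.
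Such a scheme carries a vector bundle torsor with affine total space
\cite[Lem.~1.5]{Jou}, and pullback to a vector bundle torsor is bijective on Chow
groups. So we may work over an affine scheme.

In the resolutions of Lemma~\ref{lem:common}, write $\fQ(\bbT)=[Q/A]$ and
$\fQ(\bbT')=[Q'/A']$, where $Q\subseteq Q'\subseteq E$. The maps $r$ and $r'$
become
\[
[Q/A]\longleftarrow[Q/A']\hookrightarrow[Q'/A'].
\]
Thus both operators pull a class back to $Q$ and apply $\sqrt e(E,\tau)$.
\end{proof}

\subsection{Gluing formula}\label{sec:gluing}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Everything below is $F_0$-equivariant. We pass to Totaro's approximations without
changing notation, so that $\alpha\boxtimes\gamma$ is represented by a cycle.
Let $\fM_{g,n}$ be the stack of prestable curves, and put
\[
\fM_{12}:=\fM_{g_1,n_1+1}\times\fM_{g_2,n_2+1},\quad
B:=\fB(Z_n)\times_{\fM_{g,n}}\fM_{12},\quad
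M^\circ:=QM\times_{\fM_{g,n}}\fM_{12}.
\]
Write $gl$ for the finite maps $B\to\fB(Z_n)$ and $M^\circ\to QM$. We are in the
situation of \S\ref{sec:node}, with maps $f_B\colon M^\circ\to B$ and
$f_B'\colon M^\circ\to B'$. Let $\zeta$ be the flat pullback of
$\alpha\boxtimes\gamma$ along $B\to\Mbar_{12}\times Z_n$.

\emph{The left side.} By \cite[Prop.~8]{Beh}, the map
$\fM_{12}\to\Mbar_{12}\times_{\Mbar_{g,n}}\fM_{g,n}$ is finite, and takes the
fundamental class to the fundamental class. Hence the pushforward of $\zeta$ to
$\Mbar_{12}\times_{\Mbar_{g,n}}\fB(Z_n)$ is the flat pullback of
$\alpha\boxtimes\gamma$. For $\alpha=[\Mbar_{12}]$ this is flat base change, and the
general case follows by capping with the Poincar\'e dual of $\alpha$. Pushing on to
$\fB(Z_n)$ gives $gl_*\zeta=\nu^*(\iota_*\alpha\boxtimes\gamma)$, so
\begin{equation}\label{eq:left}
\Phi_{g,n,\beta}(\iota_*\alpha\boxtimes\gamma)=\int_{M^\circ}\sqrt{f_B^!}\,\zeta .
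\end{equation}

\emph{The right side.} Put $\fB_{12}:=\fB_{g_1,n_1+1}\times\fB_{g_2,n_2+1}$. Let
$B^s\subseteq B'$ be the open locus where $y$ is stable. It contains the image of
$M^\circ$. The residues at $x_1$ and $x_2$ give two identifications of $N$ with
$x^*P_G\times_GW$, which differ by $R(-1)=\sigma$. So normalization defines a map
\[
B^s\to\fB_{12}(Z_n\times\bar\Delta).
\]
This is an isomorphism. Indeed, $G$ acts freely on $W^s$, so for stable vectors
$y_1,y_2$ at $x_1,x_2$ with $[y_1]=\sigma[y_2]$ in $X$, exactly one gluing of the
two $G$-bundles identifies $y_1$ with $\sigma y_2$.

Let $i\colon B^s\to\fB_{12}(Z_{n+2})$ be the resulting closed embedding. By flat
base change, $i_*(\varpi^*\zeta|_{B^s})$ is the pullback of
$\alpha\boxtimes\gamma\boxtimes\eta$. A quasimap on $C$ is stable exactly when its
restrictions to the two parts of $C'$ are stable. So $f_B'$ is the base change
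along $i$ of
\[
\coprod_{\beta_1+\beta_2=\beta}QM_{g_1,n_1+1}(\beta_1)\times QM_{g_2,n_2+1}(\beta_2)
\to\fB_{12}(Z_{n+2}).
\]
The symmetric obstruction theories agree, since the data of Setting~\ref{setting}
on $B^s$ are pulled back along $i$. By \S\ref{sec:recall}(c),
\begin{equation}\label{eq:right}
\sum_{\beta_1+\beta_2=\beta}
\big(\Phi_{g_1,n_1+1,\beta_1}\otimes\Phi_{g_2,n_2+1,\beta_2}\big)
(\alpha\boxtimes\gamma\boxtimes\eta)=\int_{M^\circ}\sqrt{(f_B')^!}\,\varpi^*\zeta .
\end{equation}
The right sides of \eqref{eq:left} and \eqref{eq:right} are equal by
Proposition~\ref{prop:node}.
\end{proof}

\end{document}
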